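\documentclass[11pt,leqno]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\pref}[1]{(\ref{#1})}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{\Large \bf A short proof of Alexandrov's theorem on locally symmetric
hyper-Hermitian quaternionic K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Alexandrov proved that a locally symmetric quaternionic K\"ahler manifold of
non-zero scalar curvature which carries a compatible hypercomplex structure is
locally homothetic to the quaternionic projective or hyperbolic space, and that
its Lee form is closed. We give a short proof, the same in all dimensions, by
evaluating the equation for the Lee form on a single vector of longest weight.
The classification of symmetric spaces is not used.
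\end{abstract}

\section{Introduction}

A Riemannian manifold of dimension $4n>4$ is called quaternionic K\"ahler when
its holonomy lies in $Sp(n)Sp(1)$. It then has a parallel rank $3$ bundle $S^2H$
of endomorphisms, locally spanned by orthogonal almost complex structures $I$,
$J$, $K=IJ=-JI$. For $n=1$ one asks instead that the metric be self-dual and
Einstein, and $S^2H$ is the half of $\Lambda^2$ on which the Weyl tensor
vanishes. Following Alexandrov \cite{Al}, we say that the manifold is {\it
hyper-Hermitian quaternionic K\"ahler (hHqK)} if its scalar curvature is non-zero
and $S^2H$ is trivialized by such a triple with $I$, $J$, $K$ integrable.

The basic examples are $\mathbb{H}H^n$ and an affine chart of $\mathbb{H}P^n$.
Alekseevsky, Marchiafava and Pontecorvo \cite{AMP} expressed the hHqK condition
as a differential equation for the Lee form $\varphi$ of $(I,J,K)$. Apostolov and
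Gauduchon \cite{AG} studied $4$-dimensional examples in which $\varphi$ is not
closed.

Answering a question of Alekseevsky and Marchiafava, Alexandrov
\cite[Theorem~4.1]{Al} showed that every locally symmetric example is locally
homothetic to $\mathbb{H}P^n$ or $\mathbb{H}H^n$ and has $d\varphi=0$. The case
$n=1$ also follows from earlier work of Eastwood and Tod \cite{ET} on the
Einstein--Weyl equations. The only proof for all $n$ that we know of is the one
in \cite{Al}. It differentiates the equation for $\varphi$ three times, which
gives an identity between tensors of rank five. The components of the curvature
are then eliminated in five steps, according to their position relative to the
quaternionic line dual to $\varphi$.

The goal of this note is a simpler proof of that result, which is
Theorem~\ref{th1} below. The idea is to take the test vector from the curvature
instead of from the Lee form. Write $T^{\mathbb{C}}M=E\otimes H$. The deviation
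of the curvature from that of the model spaces is a quartic form $W$ on $E$. If
$W$ is parallel and non-zero, a vector $e\in E$ of longest weight for its
stabilizer satisfies $W(e,e,\cdot,\cdot)=\kappa\,\omega(e,\cdot)^2$, where
$\omega$ is the symplectic form of $E$ and $\kappa\neq0$ is real
(Lemma~\ref{lem1}). Two applications of the Ricci identity along $e$ then force a
purely imaginary component of $d\varphi$ to equal a non-zero real number. The
rank five identity and the case analysis are not needed.

We quote two general results: the form \pref{curv} of the quaternionic K\"ahler
curvature tensor, and Cartan's theorem that a locally symmetric metric is
determined up to local isometry by its curvature tensor at a point. The
differential identities we use are components of those in \cite{AMP} and
\cite[Propositions~3.3--3.5]{Al}, and we derive them from the definitions. The
description of a symmetric space by a quartic form is familiar from the work of
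Alekseevsky and Cort\'es \cite{AC}, and arguments with extremal weights are
standard for quaternionic symmetric spaces and their algebraic relatives
\cite{W,CS}. The contribution here is their use as an obstruction to
hypercomplex structures.

\section{Algebraic preliminaries}\label{sec2}

We use Salamon's notation \cite{S}. The standard representation
$E=\mathbb{C}^{2n}$ of $Sp(n)$ has an invariant symplectic form $\omega$ and an
invariant antilinear map $a\mapsto\bar a$ of square $-1$, with
$\omega(a,\bar a)>0$ for $a\neq0$. A multilinear form on $E$ of even degree is
{\it real} if conjugating all its arguments conjugates its value; $\omega$ is
real. The standard representation $H=\mathbb{C}^2$ of $Sp(1)$ has the same
structures, and we denote its symplectic form by $\varepsilon$. For $a,b,u\in E$
and $h,h',k\in H$ put
$$(a\cdot b)u=\omega(a,u)b+\omega(b,u)a,\qquad
(h\cdot h')k=\varepsilon(h,k)h'+\varepsilon(h',k)h.$$

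Let $W$ be a real symmetric $4$-linear form on $E$ and $\lambda\neq0$ a real
number. Define $W_{ab},R_{ab}\in\mathfrak{sp}(n)^{\mathbb{C}}$ by
$$\omega(W_{ab}u,v)=W(a,b,u,v),\qquad R_{ab}=\lambda\,a\cdot b+W_{ab}.$$
The vector $W_{ab}u$ is symmetric in $a,b,u$. An endomorphism $A$ of $E$ {\it
annihilates} $W$ if $W(Au,u,u,u)=0$ for all $u$.

\begin{lem}\label{lem1}
Suppose that $W\neq0$ and that every $R_{ab}$ annihilates $W$. Then there are
$e\in E$ with $\omega(e,\bar e)=1$ and a real number $\kappa\neq0$ such that
\begin{equation}\label{ext}
W_{ee}a=\kappa\,\omega(e,a)\,e\qquad\mbox{for all } a\in E.
\end{equation}
\end{lem}

\noindent{\it Proof:} Let $\mathfrak{k}\subset\mathfrak{sp}(n)$ be the
annihilator of $W$. As $W$ is real, every $R_{ab}$ lies in
$\mathfrak{k}^{\mathbb{C}}$. Take a maximal abelian subalgebra
$\mathfrak{t}\subset\mathfrak{k}$; its centralizer in $\mathfrak{k}^{\mathbb{C}}$
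is $\mathfrak{t}^{\mathbb{C}}$. Split $E$ into weight spaces $E_\rho$,
$\rho\in\mathfrak{t}^*$, and fix a Euclidean norm on $\mathfrak{t}^*$. Choose a
weight $\mu$ of maximal length and $e\in E_\mu$ with $\omega(e,\bar e)=1$.

Let $a\in E_\rho$ be non-zero. Since $\mathfrak{t}$ preserves $\omega$ and $W$,
the vector $W_{ee}a$ has weight $2\mu+\rho$ and the endomorphism $R_{ea}$ has
weight $\mu+\rho$. If $\mu+\rho\neq0$, then
$$|2\mu+\rho|^2=2|\mu|^2-|\rho|^2+2|\mu+\rho|^2>|\mu|^2,$$
so $W_{ee}a=0$. If $\mu+\rho=0$, then $R_{ea}\in\mathfrak{t}^{\mathbb{C}}$, so
$W_{ee}a=R_{ea}e-\lambda\omega(a,e)e$ is a multiple of $e$. Thus $W_{ee}$ has
image in $\mathbb{C}e$, and the symmetry of $\omega(W_{ee}\cdot,\cdot)$ gives
\pref{ext} for some $\kappa$. This number is real, since
$\kappa=W(e,e,\bar e,\bar e)$.

Suppose $\kappa=0$. Then $R_{ee}=\lambda\,e\cdot e$ annihilates $W$, that is,
$\omega(e,u)W(e,u,u,u)=0$ for all $u$. Hence $W(e,\cdot,\cdot,\cdot)=0$.
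Consequently $R_{ea}=\lambda\,e\cdot a$ for every $a$, and the hypothesis now
gives $\omega(e,u)W(a,u,u,u)=0$ for all $a$ and $u$. So $W=0$, a contradiction.
\hfill$\square$

\section{The Lee form of an hHqK manifold}\label{sec3}

Let $M$ be a quaternionic K\"ahler manifold of dimension $4n\geq4$ and scalar
curvature $s\neq0$. All our arguments are local, so $E$ and $H$ define vector
bundles, with $T^{\mathbb{C}}M=E\otimes H$ and $g=\omega\otimes\varepsilon$. We
abbreviate $a\otimes h$ to $ah$; its complex conjugate is $\bar a\bar h$. The
elements of $S^2H$ act as trace-free endomorphisms of the factor $H$.

The Levi-Civita connection comes from connections on $E$ and $H$ preserving the
structures of Section~\ref{sec2}. By the theorem of Alekseevsky and Salamon
\cite{A,S} (for $n=1$, by definition), their curvatures are
\begin{equation}\label{curv}
R(ah,bh')=\varepsilon(h,h')R_{ab}\ \mbox{ on } E,\qquad
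R(ah,bh')=\lambda\,\omega(a,b)\,h\cdot h'\ \mbox{ on } H.
\end{equation}
Here $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$, the constant $\lambda$ is
$-s/(8n(n+2))$, and $R_{ab}$ is built from a field $W$ of real symmetric
$4$-linear forms on $E$. The manifold is locally symmetric exactly when
$\nabla W=0$. The spaces $\mathbb{H}P^n$ and $\mathbb{H}H^n$ have $W=0$, with
$s>0$ and $s<0$ respectively.

To differentiate an identity at a point $p$, we extend its arguments {\it
radially}, that is, by parallel transport along the geodesics issuing from $p$.
Their covariant derivatives then vanish at $p$.

From now on $M$ is hHqK. Its {\it Lee form} is the real $1$-form
$$\varphi(V)=\tfrac12\,\mathrm{trace}\,\{U\mapsto I(\nabla_UI)V\}.$$
The next proposition is the equation of \cite{AMP} and
\cite[Proposition~3.4]{Al} in the present notation.

\begin{prop}\label{prop1}
There is a field $\Phi$ of real symmetric bilinear forms on $E$ such that
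$d\varphi=2\,\Phi\otimes\varepsilon$ and
\begin{equation}\label{lee}
(\nabla_{ah}\varphi)(bk)=-\varphi(ak)\varphi(bh)+\varepsilon(h,k)B(a,b),
\qquad B=\Phi+\lambda\omega.
\end{equation}
\end{prop}

\noindent{\it Proof:} Choose a local frame of $H$ in which $\varepsilon$, $I$,
$J$, $K$ are constant, and let $A$ be the trace-free connection form, so that
$\nabla_Uk=A_Uk$ for constant $k$. If $k$ is a constant eigenvector of $I$, $J$
or $K$, then $E\otimes k$ is involutive by integrability. Since
$$[ak,bk]\equiv b\otimes A_{ak}k-a\otimes A_{bk}k \pmod{E\otimes k},$$
taking $a$, $b$ independent gives $\varepsilon(k,A_{ak}k)=0$. This cubic in $k$
vanishes on six distinct lines, hence identically. Therefore the polynomial
$\varepsilon(k,A_{ah}k)$ is divisible by $\varepsilon(k,h)$, and equals
$\varepsilon(k,h)\theta(ak)$ for a complex $1$-form $\theta$. As $A$ is
trace-free, this says that
\begin{equation}\label{conn}
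\nabla_{ah}k=\theta(ak)h-\tfrac12\theta(ah)k\qquad\mbox{for constant } k.
\end{equation}
It follows that $I(\nabla_{ah}I)(bk)=b\otimes\bigl(\theta(ak)h+\theta(a\otimes
Ik)Ih\bigr)$. The trace in $ah$ is $2\theta(bk)$, so $\theta=\varphi$.

Put $P(ah,bk)=(\nabla_{ah}\varphi)(bk)+\varphi(ak)\varphi(bh)$, and let $U=ah$,
$V=bh'$ be extended radially. Applying \pref{conn} twice, we find at the centre
$$\nabla_U\nabla_Vk=P(U,bk)h'-\tfrac12(\nabla_U\varphi)(V)k
-\tfrac12\bigl(\varphi(U)\nabla_Vk+\varphi(V)\nabla_Uk\bigr)
-\tfrac14\varphi(U)\varphi(V)k.$$
Antisymmetrizing in $U$, $V$ and using \pref{curv}, we get
$$\lambda\omega(a,b)(h\cdot h')k=P(U,bk)h'-P(V,ak)h-\tfrac12d\varphi(U,V)k.$$
For $k=h$ the coefficient of $h'$ gives $P(ah,bh)=0$. Hence
$P=B\otimes\varepsilon$ for a bilinear form $B$ on $E$. If $\Phi$ is the
symmetric part of $B$, then
$$d\varphi(U,V)=P(U,V)-P(V,U)=2\Phi(a,b)\varepsilon(h,h'),$$
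which also shows that $\Phi$ is real. Finally, for $h'=h$ the curvature identity
gives $B(a,b)-B(b,a)=2\lambda\omega(a,b)$. \hfill$\square$

\vspace{3mm}
For a basis $h,k$ of $H$ with $\varepsilon(h,k)=1$ write $x_a=\varphi(ah)$ and
$y_a=\varphi(ak)$, and let $X_a$, $Y_a$ denote differentiation along $ah$, $ak$,
all arguments being extended radially. Then \pref{lee} contains the rules
\begin{equation}\label{rules}
X_ax_b=-x_ax_b,\qquad X_ay_b=-y_ax_b+B(a,b),\qquad Y_ax_b=-x_ay_b-B(a,b).
\end{equation}

\begin{prop}\label{prop2}
For all $a,e\in E$ and $h\in H$,
\begin{equation}\label{dphi}
(\nabla_{ah}\Phi)(e,e)=\varphi(W_{ee}a\otimes h)-2\varphi(eh)\Phi(e,a)
-\varphi(ah)\Phi(e,e).
\end{equation}
\end{prop}

\noindent{\it Proof:} We may assume that $h$ belongs to a basis $h,k$ as above.
Differentiating \pref{lee} by means of \pref{rules} gives
\begin{align*}
(\nabla^2_{ah,ek}\varphi)(eh)&=X_a\bigl(-x_ey_e-\Phi(e,e)\bigr)\\
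&=x_ax_ey_e+y_ax_e^2-x_eB(a,e)-(\nabla_{ah}\Phi)(e,e),\\
(\nabla^2_{ek,ah}\varphi)(eh)&=Y_e(-x_ax_e)\\
&=x_ax_ey_e+y_ax_e^2+x_eB(e,a)+x_a\Phi(e,e).
\end{align*}
By the Ricci identity, the first expression minus the second is
$-\varphi\bigl(R(ah,ek)(eh)\bigr)$. By \pref{curv},
$$R(ah,ek)(eh)=\bigl(R_{ae}e-\lambda\omega(a,e)e\bigr)\otimes h
=W_{ee}a\otimes h,$$
and \pref{dphi} follows. \hfill$\square$

\section{The locally symmetric case}

When $\nabla W=0$, the conditions $W_{ee}e=0$ and \pref{ext} are preserved by
parallel transport of $e$. This is what allows us to differentiate them.

\begin{lem}\label{lem2}
Let $M$ be a locally symmetric hHqK manifold, and let $e\in E_p$ satisfy
$W_{ee}e=0$. Then $\Phi(e,e)=0$ and
\begin{equation}\label{key}
\varphi(W_{ee}a\otimes h)=2\varphi(eh)\Phi(e,a)
\qquad\mbox{for all } a\in E_p,\ h\in H_p.
\end{equation}
\end{lem}

\noindent{\it Proof:} Extend $e$, $h$, $k$ radially, with $\varepsilon(h,k)=1$,
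and put $f=\Phi(e,e)$. Near $p$ we have $W_{ee}e=0$, so \pref{dphi} gives
$$(\nabla_{eh}\Phi)(e,e)=-3x_ef,\qquad(\nabla_{ek}\Phi)(e,e)=-3y_ef.$$
Differentiating once more at $p$ and using \pref{rules}, we obtain
$$\bigl(\nabla^2_{eh,ek}\Phi-\nabla^2_{ek,eh}\Phi\bigr)(e,e)
=-3(X_ey_e-Y_ex_e)f=-6f^2.$$
The left-hand side is $-2\Phi(R_{ee}e,e)$, and $R_{ee}e=W_{ee}e=0$. So $f(p)=0$.
The same conclusion applies at every point near $p$. Therefore
$(\nabla\Phi)(e,e)=0$ at $p$, and \pref{dphi} reduces to \pref{key}.
\hfill$\square$

\begin{theo}[Alexandrov]\label{th1}
Let $M$ be an hHqK manifold of dimension $4n\geq4$. If $M$ is locally symmetric,
then it is locally homothetic to $\mathbb{H}P^n$ or to $\mathbb{H}H^n$, and
$d\varphi=0$.
\end{theo}

\noindent{\it Proof:} Suppose that $W\neq0$ at a point $p$. Since $W$ is
parallel, the Ricci identity shows that every $R_{ab}$ annihilates it. Take $e$
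and $\kappa$ from Lemma~\ref{lem1} and extend $e$ radially. Then \pref{ext} and
$\omega(e,\bar e)=1$ hold near $p$; in particular $W_{ee}e=0$. Setting $a=\bar e$
in \pref{key}, we get near $p$
$$\bigl(\kappa-2\Phi(e,\bar e)\bigr)\,\varphi(eh)=0\qquad\mbox{for all } h.$$
The function $\Phi(e,\bar e)$ is purely imaginary, because its conjugate is
$\Phi(\bar e,-e)$. As $\kappa$ is real and non-zero, $\varphi$ vanishes on
$e\otimes H$ near $p$. Differentiating this at $p$ and using \pref{lee} with
$\varepsilon(h,k)=1$, we find
$$0=(\nabla_{\bar eh}\varphi)(ek)=\Phi(e,\bar e)-\lambda.$$
This is impossible, since $\lambda$ is also real and non-zero.

Thus $W=0$. By \pref{curv} and Cartan's theorem, $M$ is locally homothetic to
$\mathbb{H}P^n$ if $s>0$ and to $\mathbb{H}H^n$ if $s<0$. Moreover,
Lemma~\ref{lem2} now applies to every $e\in E$. Hence $\Phi=0$, that is,
$d\varphi=0$. \hfill$\square$

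\vspace{3mm}
\noindent{\bf Remark} By \pref{ext} and its conjugate, the quaternionic line
$\mathrm{span}\{e,\bar e\}\otimes H$ is invariant under the curvature tensor. It
is therefore tangent to a totally geodesic $4$-manifold, which is not
conformally flat because $\kappa\neq0$. So the obstruction found above is, in
every dimension, the $4$-dimensional one known from \cite{ET}. The proof uses
neither this submanifold nor that result.

\end{document}
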